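\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\last}{\mathrm{end}}

\title{Coupling from the Past for $q$-Colorings up to the Mixing Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coupling from the past (CFTP) is known to sample uniform proper $q$-colorings of $n$-vertex graphs of maximum degree $\Delta$ when $q\ge(2.5+o(1))\Delta$. Ding, Liu, Yin and Zhou proved this, showed that contractive bounding chains can go no further, and asked whether fast coalescence needs stronger conditions than rapid mixing.

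We show that, for $q\ge(1+\Omega(1))\Delta$, rapid mixing of the Glauber dynamics under pinnings is enough for a polynomial-time CFTP algorithm whose running time has an exponential tail. With Yang's recent spectral gap bound, this lowers the CFTP threshold from $2.5\Delta$ to $(1+1/e+o(1))\Delta\approx1.368\Delta$. We also give a CFTP algorithm for all $q>2\Delta$ whose expected time is near-linear in $n$. For $q=(2+\zeta)\Delta$ with $\zeta>0$ fixed, it matches the $\tilde O(n\Delta^2)$ time previously known above $2.5\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n\ge2$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. Let $\Omega$ be the set of proper colorings of $G$ with colors in $[q]$, and let $\pi$ be the uniform distribution on $\Omega$. We assume $q\ge\Delta+2$ throughout.

The usual way to sample approximately from $\pi$ is the \emph{Glauber dynamics}, which repeatedly gives a random vertex a random color not seen on its neighbors. It is conjectured to mix in polynomial time for all $q\ge\Delta+2$. Jerrum~\cite{Jer95} proved this for $q>2\Delta$ and Vigoda~\cite{Vig00} for $q>\frac{11}{6}\Delta$. After improvements in~\cite{CDMPP19,CV25,LO26}, the best bound for large $\Delta$ is $q\ge(1+1/e+o(1))\Delta$, due to Yang~\cite{Yan26}. This paper is about sampling from $\pi$ \emph{exactly}.

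\subsection{Coupling from the past and grand coupling}

A \emph{grand coupling} of a Markov kernel $Q$ on $\Omega$ is a map $F(x,U)$ of a state $x$ and a random seed $U$ such that $F(x,U)\sim Q(x,\cdot)$ for every $x$. It \emph{coalesces} on $U$ if $F(\cdot,U)$ is constant. Suppose $\pi Q=\pi$. The CFTP method of Propp and Wilson~\cite{PW96} draws independent seeds $U_{-1},U_{-2},\dots$ until it can certify coalescence on some $U_{-J}$. It then pushes the constant value through the maps with seeds $U_{-J+1},\dots,U_{-1}$. The result has law exactly $\pi$. For the method to be efficient, $F$ must be easy to evaluate and coalescence must be easy to certify.

\subsection{Bounding chains and their barrier}

Earlier CFTP algorithms for colorings certify coalescence with a \emph{bounding chain}, which records the colors that each vertex might currently hold. Huber~\cite{Hub98} needed about $\Delta^2$ colors. Bhandari and Chakraborty~\cite{BC20} reached $q>3\Delta$, and Jain, Sah and Sawhney~\cite{JSS21} reached $(8/3+o(1))\Delta$. Ding, Liu, Yin and Zhou~\cite{DLYZ25} reached $(2.5+o(1))\Delta$, in expected time $\tilde O(n\Delta^2)$. They also showed that bounding chains whose total list size contracts at every step fail for $q<2.5\Delta-1$. This led them to ask whether fast coalescence requires more than rapid mixing does.

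\subsection{Our results}

Fix an order $v_1,\dots,v_n$ of $V$. Let $P_i$ be the Glauber dynamics that chooses its vertex uniformly from $\{v_i,\dots,v_n\}$. For $x\in\Omega$, let $\pi_i^x$ be the uniform distribution on the colorings that agree with $x$ on $v_1,\dots,v_{i-1}$.

\begin{condition}[Mixing under pinning]\label{cond:mix}
An integer $\tau\ge1$ is given such that $\dTV(P_i^\tau(x,\cdot),\pi_i^x)\le1/4$ for all $i\in[n]$ and $x\in\Omega$.
\end{condition}

We say that a random running time $W$ has \emph{scale} $B$ if $\Pr[W>t]\le2e^{-t/B}$ for all $t\ge0$. This implies $\E W\le 2B$. If the algorithm idles until time $B$, it also implies $\Pr[W>k\,\E W]\le2e^{-k}$ for $k\ge1$, which is the exponential convergence discussed in~\cite{DLYZ25}. Put
\[
\beta=\frac1q\,4^{-\lceil\Delta/(q-\Delta)\rceil}.
\]

\begin{theorem}[CFTP from rapid mixing]\label{thm:main}
Under Condition~\ref{cond:mix}, there is a CFTP algorithm that outputs a sample from $\pi$ and whose running time has scale $\tau\cdot(n/\beta)^{O(1)}$. Its kernel is a sequence of Glauber updates whose schedule does not depend on the state.
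\end{theorem}

The factor $1/\beta$ is polynomial in $n$ and $q$ whenever $q-\Delta=\Omega(\Delta/\log n)$. In that range, with mixing taken under pinnings and couplings allowed to act on blocks of updates, the question of~\cite{DLYZ25} has a negative answer. We apply the theorem with the following result.

\begin{theorem}[Yang~\cite{Yan26}]\label{thm:yang}
For every $\zeta>0$ there are $\Delta_0$ and $c_\zeta>0$ such that the following hold for $\Delta\ge\Delta_0$, $q\ge(1+1/e+\zeta)\Delta$ and every $n$-vertex graph of maximum degree at most $\Delta$.
\begin{enumerate}[label=(\alph*)]
\item The Glauber dynamics has spectral gap at least $c_\zeta/n$.
\item Under any feasible pinning that leaves $m$ vertices free, it has spectral gap at least $c_\zeta/m$.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~1 of~\cite{Yan26}. Part (b) is stated in the remark on spectral independence in Section~2 of that paper.

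\begin{corollary}\label{cor:main}
For every $\zeta>0$, all $\Delta\ge\Delta_0(\zeta)$ and all $q\ge(1+1/e+\zeta)\Delta$, there is a CFTP algorithm for uniform proper $q$-colorings whose running time has scale $O_\zeta\bigl((nq)^{C}\bigr)$. Here $C$ is an absolute constant, and $\Delta$ may grow with $n$.
\end{corollary}

The exponent $C$ is large. Above Jerrum's threshold we keep the running time of the bounding-chain algorithms.

\begin{theorem}[Near-linear time]\label{thm:fast}
Let $q>2\Delta$ and $\kappa=\frac{q-2\Delta}{q-\Delta}$. There is a CFTP algorithm for the Glauber dynamics that outputs a sample from $\pi$ in expected time $O\bigl(nq^2\kappa^{-2}\log q\log(nq)\bigr)$.
\end{theorem}

For $(2+\zeta)\Delta\le q\le3\Delta$ this is $\tilde O(n\Delta^2/\zeta^2)$, and larger $q$ are covered by~\cite{BC20}. We do not prove an exponential tail for this algorithm.

If the sampler need not be of CFTP form, then both the pinnings and the dependence on $\beta$ can be dropped.

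\begin{theorem}[No pinning]\label{thm:nopin}
Let $q\ge\Delta+2$. Suppose an integer $\tau\ge1$ is given that bounds the mixing time of the Glauber dynamics on each induced subgraph $G[\{v_1,\dots,v_i\}]$. Then there is an exact sampler for $\pi$ whose running time has scale $\tau\cdot(nq)^{O(1)}$.
\end{theorem}

So exact sampling with an exponential tail above $(1+1/e+\zeta)\Delta$ needs only part (a) of Theorem~\ref{thm:yang}. The mixing conjecture would extend it to every $q\ge\Delta+2$.

\begin{remark}[Other reductions]
G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP24} turn a spectral gap into an exact sampler with polynomial \emph{expected} time. With Theorem~\ref{thm:yang}, their reduction already reaches $(1+1/e+\zeta)\Delta$, in expected time quadratic in $n$. It runs an exponential-time computation with exponentially small probability, so it gives no exponential tail, and it is not a CFTP algorithm. Deterministic approximate counting gives exponential tails through~\cite{JVV86}, for instance slightly below $\frac{11}6\Delta$~\cite{CFGZZ24}, but the exponent of $n$ then grows with $\Delta$. To our knowledge, on general graphs of unbounded degree, $2.5\Delta$ was the best threshold for each of three goals: CFTP, exponential tails, and exact sampling in time near-linear in $n$.

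As in~\cite{GLMP24}, and unlike for bounding chains, the correctness of our algorithms depends on the validity of the mixing bound they are given.
\end{remark}

\subsection{Overview of techniques}

After enough steps, the color of a single vertex has almost the same law from every starting state. With probability $1-1/(2n)$ we can therefore give that vertex the color it receives in a reference run, whatever the true state is. With the remaining probability we must sample from the difference of two unknown laws. A \emph{Bernoulli factory} does this exactly, using only simulations of the chain. We then freeze the vertex and move to the next one. Coalescence is certified by $n$ independent coins. No lists are kept, so the lower bound of~\cite{DLYZ25} does not apply.

For Theorem~\ref{thm:fast} we run the dynamics once and accept the endpoint with a probability that makes it exactly uniform. This probability involves the chance that the run couples with a \emph{stationary} run, which seems to require an exact sample. We show that approximate samples can be used instead, and that a correction is needed only after a coupling has failed. Failures are so rare that Theorem~\ref{thm:main} can supply the correction at negligible expected cost.

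\subsection{Related work}

Splitting a kernel into a common part and a residual part is the multigamma coupler of Murdoch and Green~\cite{MG98}. Bernoulli factories were used for exact simulation in~\cite{AGT92,FH12}. The closest work is by Lee, Doucet and {\L}atuszy\'nski~\cite{LDL14}, who implement the multigamma coupler with a factory when the chain reaches a single atom with a known minimum probability. Every coloring has exponentially small mass, so we split one vertex at a time instead. The factory in Section~\ref{sec:factory} is a quantitative version of the construction of Nacu and Peres~\cite{NP05}, run as in~\cite{LKPR11}.

Reversing a path and coupling to it afterwards comes from Fill's algorithm~\cite{Fil98,FMMR00}. There, in general, all starting states are coupled to the path, whereas we couple only one at a time. The entropy argument in Section~\ref{sec:pointwise} follows Marton~\cite{Mar19}. A different linear-time exact sampler, for a larger multiple of $\Delta$, appears in~\cite{BH25}.

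\section{Preliminaries}

We charge unit cost for arithmetic operations and for drawing a uniform real in $[0,1]$. A seed is viewed as a countable family of independent uniform variables.

\subsection{Glauber dynamics}

Let $A_v(x)$ be the set of colors not used by $x$ on the neighbors of $v$, so $|A_v(x)|\ge q-\Delta\ge2$. A Glauber update at $v$ redraws $x(v)$ from the uniform distribution $\pi_v^x$ on $A_v(x)$, in time $O(q)$. We write $P=P_1$. Each $P_i$ is an average of orthogonal projections. It is therefore symmetric and positive semidefinite, and it preserves $\pi$.

We use two standard facts~\cite{LP17}. If the worst-case total variation distance is at most $1/4$ after $\tau$ steps, then it is at most $2^{-k}$ after $k\tau$ steps. For a positive semidefinite chain with uniform stationary distribution on at most $q^n$ states, a spectral gap $\lambda$ gives mixing time $O(\lambda^{-1}n\log q)$.

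\begin{lemma}\label{lem:marginal}
Condition $\pi$ on a proper coloring of some of the vertices. If $v$ is unpinned and no pinned neighbor of $v$ has color $c$, then $v$ has color $c$ with probability at least $\beta$.
\end{lemma}

\begin{proof}
Given the colors of all other vertices, an unpinned vertex has color $c$ with probability at most $1/(q-\Delta)$. Going through the neighbors of $v$ one by one, they all avoid $c$ with probability at least $(1-\frac1{q-\Delta})^\Delta\ge4^{-\Delta/(q-\Delta)}$. Given this, $v$ has color $c$ with probability at least $1/q$.
\end{proof}

The \emph{pair coupling} of two copies of $P_i$, in states $x$ and $z$, updates the same vertex $v$ in both. Both receive color $c$ with probability $\min\{\pi_v^x(c),\pi_v^z(c)\}$. With the remaining probability, the two colors are drawn independently from the normalized remainders. This rule is symmetric in the two copies, and copies that have met stay together.

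\begin{lemma}[cf.~\cite{Jer95}]\label{lem:pair}
For all $x,z\in\Omega$ and $v\in V$,
\begin{equation}\label{eq:influence}
\dTV(\pi_v^x,\pi_v^z)\le\frac{|\{w\sim v:x(w)\ne z(w)\}|}{q-\Delta}.
\end{equation}
If $q>2\Delta$, two pair-coupled copies of $P_i$ that agree on $v_1,\dots,v_{i-1}$ differ after $t$ steps with probability at most $ne^{-\kappa t/n}$.
\end{lemma}

\begin{proof}
Recoloring one neighbor adds at most one available color and removes at most one. This moves the uniform law by at most $1/(q-\Delta)$, and the triangle inequality gives~\eqref{eq:influence}. With $m$ free vertices, one step therefore multiplies the expected Hamming distance by at most $1-\frac1m+\frac{\Delta}{m(q-\Delta)}=1-\frac\kappa m\le e^{-\kappa/n}$.
\end{proof}

\subsection{Running times and CFTP}

\begin{lemma}\label{lem:compose}
Suppose a procedure consists of $N$ calls, where $N$ has scale $K\ge1$. Suppose that, given the history, the time of each call has scale $B$. Then the total time $W$ has scale $24KB$.
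\end{lemma}

\begin{proof}
Let $W_j$ be the time of call $j$, with $W_j=0$ for $j>N$. Integrating the tail gives $\E[e^{W_j/(2B)}\mid\text{history}]\le3$. For $k=\lfloor t/(8B)\rfloor$,
\[
\Pr[W>t]\le\Pr[N>k]+3^ke^{-t/(2B)}\le7e^{-t/(8KB)}.
\]
Now use $\min\{1,u\}\le u^{1/3}$ and $7^{1/3}<2$.
\end{proof}

For expected times we use Wald's identity in the same way.

\begin{lemma}\label{lem:cftp}
Let $F$ be a grand coupling of a kernel that preserves $\pi$. Suppose its seed is $U=(\mathbf b,U')$, where $\mathbf b$ is a string of at most $n$ independent biased bits and $U'$ is independent of $\mathbf b$. Suppose that $\mathbf b$ is all ones with probability at least $1/4$, and that $F(\cdot,U)$ is then almost surely constant. If for every $x$ and $\mathbf b$ the time to evaluate $F(x,U)$ has scale (respectively, mean) at most $B\ge nq$, then CFTP outputs a sample from $\pi$ in time of scale (respectively, mean) $O(B)$.
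\end{lemma}

\begin{proof}
Let $J$ be the first index such that $\mathbf b_{-J}$ is all ones, and write $F_{-t}=F(\cdot,U_{-t})$. The algorithm outputs $F_{-1}\circ\dots\circ F_{-J}(x)$ for a greedy coloring $x$. Let $X\sim\pi$ be independent of the seeds. Then $F_{-1}\circ\dots\circ F_{-t}(X)$ has law $\pi$, and it equals the output whenever $J\le t$. Letting $t\to\infty$ proves exactness. The variable $J$ is geometric with mean at most $4$. Given the bits, the $J$ evaluations use fresh randomness, so Lemma~\ref{lem:compose} or Wald's identity bounds the time.
\end{proof}

\section{Subtracting and Dividing Coins}\label{sec:factory}

A \emph{$p$-coin} is a procedure that returns heads with probability $p$, independently on each call. The value $p$ need not be known.

\begin{lemma}[Subtraction]\label{lem:subtract}
Given $\gamma\in(0,1]$, a $p$-coin and an $r$-coin with $p-r\ge\gamma$, one can flip a $(p-r)$-coin. The number of input flips has scale $O(\gamma^{-4})$, and the remaining work is linear in the number of flips.
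\end{lemma}

\begin{proof}
Choose one of the two coins at random and flip it. Record $+1$ if the $p$-coin shows heads or the $r$-coin shows tails, and $-1$ otherwise. This gives i.i.d.\ signs with mean $m=p-r$. Let $M_N$ be the average of the first $N$ signs.

Put $d=\gamma/4$, $\rho=1-d^2/4\ge e^{-d^2/2}$ and $N_0=\lceil8/d^2\rceil^2$. For $N\in\{N_0,4N_0,16N_0,\dots\}$ and $x\in[-1,1]$, define
\[
u(x)=\max\{x,d\},\qquad e_N(x)=\frac{2\,(3d-x)_+}{d\sqrt N}+4\rho^N,\qquad \ell_N(x)=u(x)-e_N(x).
\]
Both terms of $e_N$ are at most $d/2$. For the second, note that $\rho^N\le e^{-16/d^2}\le d^2/16$. Hence $0\le\ell_N<u\le1$.

\emph{The bounds are nested.} We claim that
\begin{equation}\label{eq:nested}
\E[u(M_N)\mid M_{4N}=x]\ge u(x),\qquad \E[\ell_N(M_N)\mid M_{4N}=x]\le\ell_{4N}(x).
\end{equation}
Given $M_{4N}=x$, the variable $H=M_N$ is the average of a sample without replacement. It has mean $x$ and variance at most $1/N$, and $\Pr[H\le x-d]\le\rho^N$ by Hoeffding's inequality~\cite{Hoe63}. The first claim is Jensen's inequality. Since $e_N$ is convex, the second follows once we show
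\[
\E\,u(H)-u(x)\le e_N(x)-e_{4N}(x)=\frac{(3d-x)_+}{d\sqrt N}+4(\rho^N-\rho^{4N}).
\]
If $x\le2d$, the left side is at most $\E|H-x|\le1/\sqrt N$, which the first term on the right covers. If $x>2d$, the left side equals $\E(d-H)_+\le2\rho^N$, which the second term covers.

\emph{The procedure.} At level $N$, extend the sample to $N$ signs and set $a=\ell_N(M_N)$ and $b=u(M_N)$. At the first level put $a^*=0$ and $b^*=1$. At later levels put
\[
a^*=\E[\ell_{N/4}(M_{N/4})\mid M_N],\qquad b^*=\E[u(M_{N/4})\mid M_N].
\]
These are hypergeometric sums, computable in $O(N)$ operations. By~\eqref{eq:nested}, $a^*\le a<b\le b^*$. Return heads with probability $(a-a^*)/(b^*-a^*)$ and tails with probability $(b^*-b)/(b^*-a^*)$. Otherwise go to level $4N$.

\emph{Analysis.} We show by induction that, given $M_N$, the procedure reaches level $N$ with probability $b^*-a^*$. This is clear at the first level. If it holds at level $N$, then the procedure passes that level with conditional probability $b-a=e_N(M_N)$. This event is independent of the later signs. So, given $M_{4N}$, level $4N$ is reached with probability $\E[e_N(M_N)\mid M_{4N}]$, which completes the induction.

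It follows that heads is returned at level $N$ with probability $\E[a-a^*]$. These terms telescope, so heads is returned by level $N$ with probability $\E\,\ell_N(M_N)$. This tends to $u(m)=m$. Finally, since $m\ge4d$, the procedure passes level $N$ with probability
\[
\E\,e_N(M_N)\le\Pr[M_N<3d]+4\rho^N\le5\rho^N.
\]
For $t\ge N_0$ it thus uses more than $t$ flips with probability at most $5e^{-d^2t/16}$. This gives scale $O(d^{-4})$.
\end{proof}

\begin{lemma}[Division]\label{lem:divide}
Under the same assumptions one can flip an $(r/p)$-coin. The number of input flips and the remaining work have scale $O(\gamma^{-5})$.
\end{lemma}

\begin{proof}
We use the two-coin race~\cite{GLR17}. In each round, choose at random either the $r$-coin or the $(p-r)$-coin and flip it. Stop at the first head, and return heads if it came from the $r$-coin. A round returns heads with probability $r/2$ and tails with probability $(p-r)/2$, so the output is an $(r/p)$-coin. The number of rounds is geometric with mean $2/p\le2/\gamma$. Apply Lemma~\ref{lem:compose}.
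\end{proof}

\section{CFTP from Rapid Mixing}

\subsection{Grand coupling: \textsc{Freeze}}

Assume Condition~\ref{cond:mix} and set
\[
\eps=\frac1{2n},\qquad\eta=\frac{\eps\beta}8,\qquad L=\tau\lceil\log_2(1/\eta)\rceil.
\]
Fix $i$ and $x\in\Omega$. Let $x^\circ$ be the coloring that agrees with $x$ on $v_1,\dots,v_{i-1}$ and then colors $v_i,\dots,v_n$ greedily. A \emph{run} is a simulation of $L$ steps of $P_i$. Let $p(c)$ and $r(c)$ be the probabilities that a run from $x$, respectively from $x^\circ$, ends with color $c$ at $v_i$. One run gives one flip of a $p(c)$-coin or of a $(1-\eps)r(c)$-coin.

Call $c$ \emph{allowed} if $x$ does not use it on a neighbor of $v_i$ among $v_1,\dots,v_{i-1}$. If $c$ is not allowed, then $p(c)=r(c)=0$. If $c$ is allowed, then $p(c)$ and $r(c)$ are both within $\eta$ of the probability that $\pi_i^x$ gives $v_i$ the color $c$. That probability is at least $\beta$ by Lemma~\ref{lem:marginal}. Hence, for allowed $c$,
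\begin{equation}\label{eq:slack}
p(c)\ge\beta/2,\qquad p(c)-(1-\eps)r(c)\ge\eps\beta-2\eta\ge\eps\beta/2.
\end{equation}

The seed of $\textsc{Freeze}_i$ contains a bit $b_i$ with $\Pr[b_i=1]=1-\eps$, a segment reserved for one reference run, and further independent randomness. On input $x$ it proceeds as follows.
\begin{enumerate}[label=(F\arabic*)]
\item If $b_i=1$, make the reference run from $x^\circ$ and let $c$ be the final color of $v_i$. Make independent runs from $x$ until one ends in a coloring $y$ with $y(v_i)=c$. Return $y$.
\item If $b_i=0$, make a run from $x$, with result $y$, and put $c=y(v_i)$. Flip a coin with head probability $(1-\eps)r(c)/p(c)$, using Lemma~\ref{lem:divide} and~\eqref{eq:slack}. On tails return $y$. On heads repeat this step.
\end{enumerate}

\begin{lemma}[Freeze coupling]\label{lem:freeze}
$\textsc{Freeze}_i$ is a grand coupling of $P_i^L$ with the following properties.
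\begin{enumerate}[label=(\alph*)]
\item \textbf{(Coalescence at $v_i$)} The colors of $v_1,\dots,v_{i-1}$ are unchanged. If $b_i=1$, the new color of $v_i$ depends only on these colors and on the seed.
\item \textbf{(Efficiency)} For every $x$ and either value of $b_i$, the running time has scale $\tau\cdot(n/\beta)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=P_i^L(x,\cdot)$. Fix $y$ with $\mu(y)>0$ and put $c=y(v_i)$. Step (F1) returns $y$ with probability $r(c)\mu(y)/p(c)$. One iteration of (F2) returns $y$ with probability
\[
\mu(y)\Bigl(1-(1-\eps)\frac{r(c)}{p(c)}\Bigr).
\]
Summing over $y$ gives $\sum_c\bigl(p(c)-(1-\eps)r(c)\bigr)=\eps$. So (F2) as a whole returns $y$ with the displayed probability divided by $\eps$. Mixing the two cases with weights $1-\eps$ and $\eps$ gives $\mu(y)$, as required.

Part (a) holds because $x^\circ$ depends only on the colors of $v_1,\dots,v_{i-1}$. For (b), a run takes time $O((L+n)q)$, and $q\le1/\beta$. Step (F1) makes a geometric number of runs with mean at most $2/\beta$. Step (F2) makes a geometric number of iterations with mean $2n$, and the number of runs in each has scale $O((n/\beta)^5)$. Apply Lemma~\ref{lem:compose}.
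\end{proof}

\subsection{The global coupling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ apply $\textsc{Freeze}_1,\dots,\textsc{Freeze}_n$ in this order, with independent seeds. It is a grand coupling of $P_1^LP_2^L\cdots P_n^L$, which preserves $\pi$.

Suppose $b_1=\dots=b_n=1$. By Lemma~\ref{lem:freeze}(a) and induction on $i$, the colors of $v_1,\dots,v_i$ after stage $i$ depend only on the seed. So $F$ is constant. This event has probability $(1-\frac1{2n})^n\ge\frac12$. Lemmas~\ref{lem:freeze}(b), \ref{lem:compose} and~\ref{lem:cftp} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:yang}(b) gives Condition~\ref{cond:mix} with $\tau=O_\zeta(n^2\log q)$. Also $\Delta/(q-\Delta)\le e$, so $\beta\ge1/(64q)$.
\end{proof}

\subsection{Removing the pinning}

\begin{proof}[Proof of Theorem~\ref{thm:nopin}]
Let $\Omega_i$ be the set of proper colorings of $G[\{v_1,\dots,v_i\}]$. For this proof put $\eps=1/(4n)$, $\eta=\eps/(2q)$ and $L=\tau\lceil\log_2(1/\eta)\rceil$.

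Fix $i\ge2$, and let $K$ be the kernel of $L$ Glauber steps on $\Omega_{i-1}$. A \emph{trial} from $x\in\Omega_{i-1}$ applies $K$ and then gives $v_i$ a uniform color from $[q]$. It succeeds if the result is proper. The success probability $p(x)$ is within $\eta$ of $\theta=|\Omega_i|/(q|\Omega_{i-1}|)\ge2/q$. Let $x^\circ\in\Omega_{i-1}$ be the greedy coloring. Then
\[
p(x^\circ)-(1-\eps)p(x)\ge\eps\theta-2\eta\ge\eps/q.
\]
By Lemma~\ref{lem:divide} we can therefore flip a coin with head probability
\[
(1-\eps)\frac{p(x)}{p(x^\circ)}\ \ge\ (1-\eps)\Bigl(1-\frac{2\eta}\theta\Bigr)\ \ge\ 1-2\eps.
\]

An \emph{attempt} starts by coloring $v_1$ uniformly. For $i=2,\dots,n$, it flips this coin for the current coloring $x$. On tails the attempt is abandoned. On heads it makes trials from $x$ until one succeeds, and that result becomes the current coloring.

Suppose every $x\in\Omega_{i-1}$ is reached with the same probability $w$. Let $y\in\Omega_i$ have restriction $y'\in\Omega_{i-1}$. Since $K$ is doubly stochastic, $y$ is reached with probability
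\[
\sum_xw\cdot(1-\eps)\frac{p(x)}{p(x^\circ)}\cdot\frac{K(x,y')}{q\,p(x)}=\frac{(1-\eps)w}{q\,p(x^\circ)},
\]
which does not depend on $y$. By induction, a completed attempt has law $\pi$. An attempt is completed with probability at least $(1-2\eps)^n\ge1/2$, and we repeat until this happens. Since $p(x)\ge1/q$, Lemmas~\ref{lem:divide} and~\ref{lem:compose} give the stated scale.
\end{proof}

\section{CFTP in Near-Linear Time for \texorpdfstring{$q>2\Delta$}{q > 2 Delta}}

In this section $q>2\Delta$, so $\beta=1/(4q)$ and $\kappa\ge1/q$. By Lemma~\ref{lem:pair}, Condition~\ref{cond:mix} holds with $\tau=\lceil nq\ln(4n)\rceil$. Theorem~\ref{thm:main} thus gives an exact sampler with expected time $O((nq)^{C_0})$, for an absolute constant $C_0\ge5$. We call it the \emph{slow sampler} and put
\[
\delta=(nq)^{-C_0}\le1/100.
\]
We will call it only $O(\delta)$ times in expectation.

\subsection{Pointwise mixing}\label{sec:pointwise}

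\begin{lemma}\label{lem:pointwise}
There is an explicit $T_0=O\bigl(nq\kappa^{-2}\log q\log(nq)\bigr)$ such that, for all $t\ge T_0$:
\begin{enumerate}[label=(\alph*)]
\item two pair-coupled copies of $P$ differ after $t$ steps with probability at most $\delta$;
\item $|P^t(x,y)/\pi(y)-1|\le\delta$ for all $x,y\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:pair}. For (b) we prove a log-Sobolev inequality by Marton's method~\cite{Mar19}.

Let $\bar\pi$ be $\pi$ conditioned on a proper coloring of $V\setminus\Lambda$, and let $\mu$ be a distribution with the same support. Write $\mu_v$ and $\bar\pi_v$ for the marginals at $v$. Write $\mu_v^x$ for the law of the color of $v$ under $\mu$, given that the other vertices are colored as in $x$. Define
\[
\mathcal D(\mu)=\sum_{v\in\Lambda}\E_{x\sim\mu}\KL(\mu_v^x\,\|\,\pi_v^x),\qquad C_1=4q/\kappa^2.
\]

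\emph{Step 1: $\sum_{v\in\Lambda}\KL(\mu_v\|\bar\pi_v)\le C_1\mathcal D(\mu)$.}
Consider the chain on pairs $(X,Y)$ that picks $v\in\Lambda$ uniformly and redraws $X(v)\sim\mu_v^X$ and $Y(v)\sim\pi_v^Y$ under a maximal coupling. It preserves the marginals $\mu$ and $\bar\pi$. A Ces\`aro limit started from $\mu\otimes\bar\pi$ is therefore a stationary law with these marginals. Under this law put $p_v=\Pr[X(v)\ne Y(v)]$ and $b_v=\E\,\dTV(\mu_v^X,\pi_v^X)$. Stationarity and~\eqref{eq:influence} give
\[
p_v=\E\,\dTV(\mu_v^X,\pi_v^Y)\le b_v+\frac1{q-\Delta}\sum_{w\in\Lambda,\,w\sim v}p_w.
\]
The adjacency matrix has operator norm at most $\Delta$, so $\|p\|_2\le\|b\|_2/\kappa$. By the inequalities of Jensen and Pinsker, $\|b\|_2^2\le\mathcal D(\mu)/2$. Finally, bound $\KL$ by the $\chi^2$-divergence and use Lemma~\ref{lem:marginal}:
\[
\KL(\mu_v\|\bar\pi_v)\le4q\sum_c\bigl(\mu_v(c)-\bar\pi_v(c)\bigr)^2\le8q\,\dTV(\mu_v,\bar\pi_v)^2\le8q\,p_v^2.
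\]
Summing over $v$ proves Step 1.

\emph{Step 2: $\KL(\mu\|\bar\pi)\le C_1\mathcal D(\mu)$.}
We use induction on $m=|\Lambda|$, the case $m=0$ being trivial. For $v\in\Lambda$, the chain rule and the induction hypothesis give
\[
\KL(\mu\|\bar\pi)\le\KL(\mu_v\|\bar\pi_v)+C_1\sum_{w\in\Lambda\setminus\{v\}}\E_{x\sim\mu}\KL(\mu_w^x\|\pi_w^x).
\]
Average over $v$. By Step 1, the right side becomes at most $\frac1mC_1\mathcal D(\mu)+(1-\frac1m)C_1\mathcal D(\mu)$.

\emph{Step 3: conclusion.}
Take $\Lambda=V$ and $\mu\propto\varphi^2\pi$ with $\varphi>0$. Step 2 reads $\Ent_\pi(\varphi^2)\le C_1\sum_v\E_\pi\Ent_v(\varphi^2)$, where the subscript $v$ refers to resampling $v$. The uniform law on at most $q$ points satisfies $\Ent(\varphi^2)\le3\ln q\cdot\Var(\varphi)$~\cite[Theorem~A.1]{DS96}. The Dirichlet form of $P$ is $\frac1n\sum_v\E_\pi\Var_v(\varphi)$. So the log-Sobolev constant of $P$ is at least
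\[
\alpha=\frac{\kappa^2}{12\,nq\ln q}.
\]
By~\cite[Theorem~3.7 and Lemma~3.1]{DS96}, the continuous-time chain started at any $x$ has $L^2(\pi)$-distance at most $e^{1-c}$ from $\pi$ at any time $t\ge\alpha^{-1}(\ln\ln|\Omega|+c)$, for $c>0$. The eigenvalues of $P$ satisfy $0\le\lambda\le e^{\lambda-1}$, so the same bound holds for $\psi_x=P^t(x,\cdot)/\pi-1$ at integer $t$. By reversibility,
\[
|P^{2t}(x,y)/\pi(y)-1|=|\langle\psi_x,\psi_y\rangle_\pi|\le e^{2-2c}.
\]
Take $c=1+\ln(1/\delta)$ and use $|\Omega|\le q^n$. The bound persists at later times by averaging.
\end{proof}

\subsection{Coupled paths}

Put $T=2T_0$ and $D=qT$. A \emph{path} $\xi$ is a starting coloring together with $T$ legal updates. Let $\last(\xi)$ be its final coloring, and let $M(\xi)$ be its probability under $P$ given its start. An update at $v$ does not change $A_v$. Hence the reversed path $\bar\xi$ satisfies $M(\bar\xi)=M(\xi)$.

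Given a path $\xi$ and a coloring $z$, a \emph{partner of $\xi$ from $z$} is the second path of the pair coupling, started at $z$, conditioned on the first path being $\xi$. It can be sampled in time $O(D)$, by drawing each new color conditionally on the color chosen in $\xi$. Let $f(\xi,z)$ be the probability that the partner ends at $\last(\xi)$.

Fix a starting coloring $x$. For a path $\xi$ from $x$ and a coloring $y$, define
\[
a(\xi)=\sum_z\pi(z)f(\xi,z),\qquad s(y)=\sum_{\xi'\text{ from }y}M(\xi')f(\bar\xi',x).
\]
An $s(y)$-coin costs $O(D)$: run the chain from $y$, reverse the path, and test whether its partner from $x$ ends at $y$.

\begin{lemma}\label{lem:reverse}
For every $y\in\Omega$ we have $\sum_{\xi:x\to y}M(\xi)a(\xi)=\pi(y)s(y)$ and $s(y)\ge7/8$.
\end{lemma}

\begin{proof}
Let $C_t(z,y)$ be the probability that pair-coupled copies started at $x$ and $z$ are both at $y$ after $t$ steps. Conditioning on either of the two paths gives
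\[
C_T(z,y)=\sum_{\xi:x\to y}M(\xi)f(\xi,z)=\sum_{\xi:z\to y}M(\xi)f(\xi,x).
\]
By the last expression and path reversal, $s(y)=\sum_zC_T(z,y)$. Since $\pi$ is uniform, both sides of the claimed identity equal $\sum_z\pi(z)C_T(z,y)$.

Copies that have met stay together, so Lemma~\ref{lem:pointwise} gives
\[
C_T(z,y)\ge\sum_wC_{T_0}(z,w)P^{T_0}(w,y)\ge(1-\delta)^2\pi(y).
\]
Summing over $z$ gives $s(y)\ge(1-\delta)^2\ge7/8$.
\end{proof}

By Lemma~\ref{lem:divide} with $\gamma=1/8$, we can flip a coin $\textsc{Inv}(y)$ with head probability $3/(4s(y))$ in expected time $O(D)$.

Next define a coin $\textsc{Slow}(\xi)$. It draws $z\sim\pi$ with the slow sampler. It returns heads if a partner of $\xi$ from $z$ ends at $\last(\xi)$ and $\textsc{Inv}(\last(\xi))$ shows heads. Its expected time is $O(D+1/\delta)$, and its head probability is
\[
g(\xi)=\frac{3a(\xi)}{4s(\last(\xi))}.
\]
By Lemma~\ref{lem:reverse},
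\begin{equation}\label{eq:weight}
\sum_{\xi:x\to y}M(\xi)g(\xi)=\tfrac34\pi(y)\qquad\text{for all }y\in\Omega.
\end{equation}
So accepting a random path with probability proportional to $g(\xi)$ makes its endpoint exactly uniform. It remains to do so while rarely calling the slow sampler.

\subsection{Avoiding the slow sampler}

\begin{lemma}\label{lem:fastcoin}
For every path $\xi$ from $x$ there is a coin $\textsc{Fast}(\xi)$ with head probability $\frac38a(\xi)$. If $\xi$ is a random path of $P$ from $x$, its expected time is $O(D)$.
\end{lemma}

\begin{proof}
Fix $\xi$ and write $a=a(\xi)$. A \emph{probe} draws a fresh path $\xi'$ from $x$, and then a partner of $\xi$ from $\last(\xi')$. It \emph{hits} if the partner ends at $\last(\xi)$, and \emph{misses} otherwise. A probe costs $O(D)$ and hits with probability
\[
h=\sum_zP^T(x,z)f(\xi,z).
\]
We have $h>0$, because $f(\xi,x)=1$ and $P^T(x,x)>0$. By Lemma~\ref{lem:pointwise}(b), $h\le(1+\delta)a$. Whether a probe hits depends on $\xi'$ only through $\last(\xi')$, so~\eqref{eq:weight} gives
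\begin{equation}\label{eq:hitmiss}
\E[\mathbf 1_{\mathrm{hit}}\,g(\xi')]=\tfrac34a,\qquad\E[\mathbf 1_{\mathrm{miss}}\,g(\xi')]=\tfrac34(1-a).
\end{equation}

Make probes until one hits, and flip $\textsc{Slow}$ on the path $\xi'$ of that probe. This is a coin with head probability $g_1=3a/(4h)\ge1/2$ and expected time $O(D/h+1/\delta)$. By Lemma~\ref{lem:subtract} with $\gamma=1/4$, we obtain a $(g_1-\frac14)$-coin with expected time of the same order.

The coin $\textsc{Fast}(\xi)$ makes two independent probes and proceeds as follows.
\begin{enumerate}[label=(\roman*)]
\item If the first probe misses, return tails.
\item If both hit, return heads with probability $3/8$.
\item If the first hits and the second misses, let $\xi'$ be the path of the second probe. With probability $1/2$ return the opposite of $\textsc{Slow}(\xi')$. Otherwise return a flip of the $(g_1-\frac14)$-coin.
\end{enumerate}
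By~\eqref{eq:hitmiss}, the head probability is
\[
\frac38h^2+\frac h2\Bigl(1-h-\frac34(1-a)\Bigr)+\frac{h(1-h)}2\Bigl(\frac{3a}{4h}-\frac14\Bigr)=\frac38a.
\]

Case (iii) has probability $h(1-h)$. Given $\xi$, the expected time is therefore
\[
O\bigl(D+h(1-h)(D/h+1/\delta)\bigr)=O\bigl(D+(1-h)/\delta\bigr).
\]
For random $\xi$, the mean of $1-h$ is the probability that pair-coupled copies started at $x$ and at an independent $z\sim P^T(x,\cdot)$ differ after $T$ steps. This is at most $\delta$ by Lemma~\ref{lem:pointwise}(a).
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
A \emph{round} from $x$ draws a path $\xi$ from $x$ and puts $y=\last(\xi)$. It \emph{accepts} if $\textsc{Fast}(\xi)$ and $\textsc{Inv}(y)$ both show heads, and \emph{rejects} otherwise. It takes expected time $O(D)$. By~\eqref{eq:weight}, for every $x$ and $y$,
\[
\Pr[\text{the round accepts with endpoint }y]=\sum_{\xi:x\to y}M(\xi)\cdot\tfrac38\,g(\xi)=\tfrac9{32}\pi(y).
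\]
Hence it rejects with endpoint $y$ with probability $P^T(x,y)-\frac9{32}\pi(y)$.

Define $F(x,U)$ using a bit $b$ with $\Pr[b=1]=9/32$. If $b=1$, ignore $x$, make rounds from a fixed greedy coloring until one accepts, and return its endpoint. If $b=0$, make rounds from $x$ until one rejects, and return its endpoint. The output is $y$ with probability
\[
\tfrac9{32}\pi(y)+\bigl(P^T(x,y)-\tfrac9{32}\pi(y)\bigr)=P^T(x,y).
\]
So $F$ is a grand coupling of $P^T$, and it is constant when $b=1$. Both branches take expected time $O(D)$ by Wald's identity. Since $9/32>1/4$, Lemma~\ref{lem:cftp} gives a CFTP algorithm with expected time $O(D)=O\bigl(nq^2\kappa^{-2}\log q\log(nq)\bigr)$.
\end{proof}

\begin{remark}
The branch $b=1$ is already an exact sampler. The map $F$ shows in addition that the ordinary Glauber dynamics, with uniformly random update vertices, has an efficiently computable block coupling that coalesces after $T$ steps with constant probability.
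\end{remark}

\section{Conclusion}

The threshold $2.5\Delta$ is a limit of contractive bounding chains, and CFTP can go below it. For $q\ge(1+\Omega(1))\Delta$, polynomial-time CFTP with an exponential tail is possible whenever the Glauber dynamics has a known polynomial mixing bound under pinnings. Any further progress on such bounds therefore carries over to CFTP. For $q>2\Delta$, the expected time can be made near-linear in $n$.

Two questions remain open. The first is whether a single algorithm can have both near-linear time and an exponential tail for $2\Delta<q<2.5\Delta$. In Lemma~\ref{lem:fastcoin}, the obstacle is the wait for a hit on the rare paths with tiny $h$. The second is whether near-linear exact sampling follows from a log-Sobolev inequality alone, without an explicit pair coupling.

\end{document}
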